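\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,natbib}
\bibpunct{(}{)}{,}{a}{}{;}
\title{Minimal gravitational compasses in relativistic geodesy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\renewcommand{\abstractname}{Definitions}
\maketitle

\begin{abstract}
\noindent{\bf Gravitational compass.} Arrangement of freely falling test bodies and observers whose relative accelerations, read once, determine the curvature tensor at an event.

\noindent{\bf Mutual compass.} Gravitational compass in which each body also serves as an observer of all the others.

\noindent{\bf Minimal compass.} Compass with the least number of bodies possible for a given type of measurement.
\end{abstract}

\section*{Introduction}

How few freely falling bodies suffice to determine the curvature of spacetime? How should they be arranged? We answer both questions for the geodesic deviation equation, and for mutual measurements governed by its generalization to arbitrary relative velocities.

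The problem goes back to \citet{Pirani}, \citet{Synge} and \citet{Szekeres}. \citet{PO16,PO19} solved the geodesic deviation equation explicitly for the curvature, using 13 test bodies in a general spacetime and 6 in vacuum. Their 2019 article presents these numbers as necessary. With a generalized deviation equation they used 13 and 5 bodies \citep{PO16}. The smallest numbers we know of are those of \citet{CD}, who state that at least six particles are needed in general and four in vacuum. Recently \citet[Theorem 52]{Han} showed that five observer velocities are necessary and sufficient if every observer measures the entire tidal tensor. That result does not address the minimal number of bodies.

We obtain three exact results.
\begin{enumerate}
\item For the measurement scheme of \citet{PO19}, the minimal number of test bodies is \emph{7 in a general spacetime and 4 in vacuum}. The solutions are explicit and use no more observers than the earlier ones.
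\item For the same scheme in any dimension $n\ge4$, the minimal numbers are
\begin{equation}
\left\lceil\frac{n^2(n+1)}{12}\right\rceil\ \text{in general},\qquad
\left\lceil\frac{n(n+1)(n+2)(n-3)}{12(n-1)}\right\rceil\ \text{in vacuum}.\label{minimal}
\end{equation}
Almost every configuration of this size is a compass.
\item A minimal mutual compass in four dimensions consists of \emph{4 bodies in general and 3 in vacuum, observers included}. Both numbers lie below those of \citet{CD}. The gain comes from reading every pair of bodies in both directions.
\end{enumerate}

\section*{Deviation equation}

We use the conventions of \citet{PO19}, with signature $(+,-,-,-)$, and write $R(x,y,z,w)=R_{abcd}x^ay^bz^cw^d$. Consider two affinely parametrized geodesics. Let $u$ be the velocity of the first, $\eta$ the connecting vector defined by Synge's world function, and $\dot\eta=D\eta/ds$. For any vector $z$,
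\begin{equation}
z_a\frac{D^2\eta^a}{ds^2}=R(z,u,\eta,u)+2R(z,\dot\eta,\eta,u)+\tfrac23R(z,\dot\eta,\eta,\dot\eta)+\mathcal O(\eta^2).\label{gen}
\end{equation}
This is the generalized Jacobi equation \citep{Hodgkinson,Mashhoon}. The form (\ref{gen}) consists of all terms linear in $\eta$ in eq.~(35) of \citet{PO16}. The relative velocity need not be small. To leading order it is the difference of the two four-velocities.

For a body comoving with its observer, (\ref{gen}) reduces to the geodesic deviation equation. The measured acceleration is then the covector
\begin{equation}
A(z)=R(z,u,\eta,u).\label{jacobi}
\end{equation}
The coordinate acceleration used by \citet{PO19} differs from (\ref{jacobi}) only by a factor $4/3$.

\section*{Measuring the gravitational field}

As in the earlier work, positions and velocities are known, each acceleration is read once, and terms of second order in the separations are neglected. In the standard scheme a test body is described by a pair $(u;\eta)$, where $u$ is the timelike velocity that it shares with its observer. A set of bodies is a compass if the linear map from $R$ to the readings (\ref{jacobi}) is injective.

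Rescaling $u$ or $\eta$, or adding a multiple of $u$ to $\eta$, does not change the information in a reading. We therefore need not normalize $u$ or make $\eta$ small and orthogonal to $u$.

Since $A(u)=0$, one body supplies at most three numbers. The curvature has 20 components, or 10 in vacuum, so a compass of $N$ bodies must have
\begin{equation}
N\ge7\ \text{in general},\qquad N\ge4\ \text{in vacuum}.\label{lower}
\end{equation}
Readings can also repeat one another. Bodies with a common observer probe the same symmetric $3\times3$ tidal tensor. One, two, and three or more such bodies supply at most 3, 5 and 6 numbers, respectively. Thus $N$ bodies with $M$ observers supply at most $2N+M$ numbers. To attain (\ref{lower}) one has to avoid nearly all repetition.

\section*{Gravitational compass with seven bodies}

Let $f_0,\dots,f_3$ be any basis of future-directed timelike vectors. We prepare the following bodies:
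\begin{equation}
\begin{array}{c|ccccccc}
\text{body}&1&2&3&4&5&6&7\\\hline
u&f_0&f_0&f_1&f_2&f_3&f_2+f_3&f_0+f_2\\
\eta&f_1&f_2&f_3&f_3&f_0&f_1&f_1
\end{array}\label{seven}
\end{equation}
Put $F_{abcd}=R(f_a,f_b,f_c,f_d)$. The first five bodies read off 14 of these components directly. The last two give six equations, which can be solved in succession for the remaining six. Appendix \ref{appgen} lists the equations and their solution.

Together with (\ref{lower}), this shows that \emph{seven test bodies are necessary and sufficient in a general spacetime}. The setup has six observers, as does the one with 13 bodies. Since $14+M\ge20$, no compass of seven bodies has fewer.

The bodies may move arbitrarily slowly. In an orthonormal frame $e_a$, take $f_0=e_0$ and $f_k=e_0+ve_k$ with small $v>0$. Suppose the separations are of order $\ell$ and the accelerations have errors $\delta$. Modulo $u$, all the $f_a$ are spatial vectors of size $\mathcal O(v)$, so the $F_{abcd}$ acquire errors $\mathcal O(v^2\delta/\ell)$. Because $e_k=(f_k-f_0)/v$, the errors of $R_{0i0j}$, $R_{0ijk}$ and $R_{ijkl}$ are $\mathcal O(\delta/\ell)$, $\mathcal O(\delta/(v\ell))$ and $\mathcal O(\delta/(v^2\ell))$. These powers of $v$ are optimal: for observer speeds $\mathcal O(v)$, the three groups enter (\ref{jacobi}) with factors $\mathcal O(1)$, $\mathcal O(v)$ and $\mathcal O(v^2)$.

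\section*{Vacuum solution}

In an orthonormal frame, a vacuum curvature tensor is given by two symmetric trace-free matrices $E$ and $B$:
\[
R_{0i0j}=E_{ij},\qquad R_{0ijk}=B_{il}\epsilon_{ljk},\qquad R_{ijkl}=-\epsilon_{ijp}\epsilon_{klq}E_{pq}.
\]
For $u=e_0+\mathbf v$ and spatial $\eta$ and $z$, equation (\ref{jacobi}) becomes
\begin{equation}
A(z)=E(z,\eta)-B(z,\eta\times\mathbf v)-B(\eta,z\times\mathbf v)-E(z\times\mathbf v,\eta\times\mathbf v).\label{EB}
\end{equation}
With any $0<v<1$ we choose the bodies
\begin{equation}
(e_0;e_1),\qquad(e_0;e_2),\qquad(e_0+ve_1;e_2),\qquad(e_0+ve_2;e_3).\label{four}
\end{equation}
The first two determine $E$, and the other two then determine $B$; see appendix \ref{appvac}. Hence \emph{four test bodies are necessary and sufficient in vacuum}.

The number of observers, three, is also minimal. Two observers $u,u'$ obtain at most five numbers each from their trace-free tidal tensors. They have $R(u,u',u,u')$ in common, which leaves at most nine.

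\section*{Arbitrary dimension}

Put $\kappa=0$ for a general spacetime and $\kappa=1$ for vacuum. In $n$ dimensions the curvature has
\[
d_n=\frac{n^2(n^2-1)}{12}-\kappa\,\frac{n(n+1)}2
\]
components, and one body supplies at most $n-1$ numbers. Counting alone does not show that these numbers can be made independent. For example, the 24 tidal components of four observers never determine a general curvature tensor in four dimensions \citep{Han}. In appendix \ref{appdim} we prove that no such loss occurs for individual bodies:

\medskip
\noindent\emph{For every $n\ge4$ and every $N$, in general and in vacuum, the readings (\ref{jacobi}) of $N$ generic bodies contain exactly $\min\{d_n,(n-1)N\}$ independent linear functions of the curvature.}
\medskip

Here ``generic'' means outside a proper algebraic subset of the configurations. The minimal number of bodies is therefore $\lceil d_n/(n-1)\rceil$, which is (\ref{minimal}). In particular, the setups (\ref{seven}) and (\ref{four}) need no fine tuning.

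\section*{Mutual compass}

We return to four dimensions and use the full equation (\ref{gen}). Let body $i$ have unit velocity $u_i$, and position $x_i$ in normal coordinates, when it takes its readings. Denote by $a_{ij}(z)$ the acceleration of body $j$ measured by body $i$. It is given by (\ref{gen}) with $u=u_i$, $\eta=x_j-x_i$ and $\dot\eta=u_j-u_i$. Vectors at different bodies are identified by parallel transport, which is unambiguous to the order considered.

Fix a pair $i,j$ and abbreviate $[kl]=R(z,u_k,x_j-x_i,u_l)$. Expanding (\ref{gen}) gives
\begin{align*}
3a_{ij}&=-[ii]+4[ji]-2[ij]+2[jj],\\
3a_{ji}&=-2[ii]+2[ji]-4[ij]+[jj].
\end{align*}
In general the two accelerations are not opposite, so the reverse reading carries new information. A convenient combination is
\begin{equation}
G_{ij}(z):=2a_{ij}(z)-a_{ji}(z)=R(z,u_j,x_j-x_i,2u_i+u_j).\label{G}
\end{equation}
The $G$'s are equivalent to the readings, because $3a_{ij}=2G_{ij}+G_{ji}$. As $G_{ij}(u_j)=0$, a set of $N$ bodies supplies at most $3N(N-1)$ numbers. This is $18<20$ for three bodies and $6<10$ for two. At least four bodies are thus needed in general, and three in vacuum.

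For comparison, allotting four components to each body seen from a single reference body gives $4(N-1)\ge20$ or $10$. This reproduces the numbers six and four of \citet{CD}, but it does not constrain a mutual compass.

\subsection*{General spacetime}

Let $f_0,\dots,f_3$ be linearly independent future-directed unit timelike vectors. Let $\lambda_1,\lambda_2,\lambda_3$ be small, positive and distinct. We take
\begin{equation}
u_i=f_i,\qquad x_0=0,\qquad x_k=\lambda_k(f_k-f_0)\quad(k=1,2,3).\label{release}
\end{equation}
In other words, body $0$ releases body $k$ a proper time $\lambda_k$ before the readings are taken.

The pairs $(0,k)$ give twelve components of the curvature. The other pairs reduce the remaining eight to a $3\times3$ system, whose determinant is a nonzero multiple of
\[
(\lambda_1-\lambda_2)^2(\lambda_2-\lambda_3)^2(\lambda_3-\lambda_1)^2 .
\]
Appendix \ref{appmut} contains the derivation. \emph{Four mutually observing bodies are therefore necessary and sufficient in a general spacetime.}

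\subsection*{Vacuum spacetime}

Release three bodies from one event with independent velocities $f_0,f_1,f_2$, so that $x_i=\lambda f_i$ with $\lambda>0$. Then
\begin{equation}
G_{ij}(z)=-3\lambda R(z,f_j,f_i,f_j).\label{Gvac}
\end{equation}
Suppose that these all vanish. Let $H$ be the span of the three velocities, $\nu$ its unit normal and $\omega$ its volume form. Taking $z\in H$ shows that all six components of $R|_H$ vanish.

Define $L:H\to H$ by $R(\nu,x,y,w)=\omega(Lx,y,w)$. The Bianchi identity says that $L$ is trace-free, and $\mathrm{Ric}(\nu,\cdot)|_H=0$ says that $L$ is self-adjoint. With $z=\nu$, equation (\ref{Gvac}) places $Lf_j$ in the span of $f_i$ and $f_j$ for both $i\ne j$. So each $f_j$ is an eigenvector. Timelike vectors are never orthogonal, so the three eigenvalues coincide, and the trace condition gives $L=0$. Finally, $\mathrm{Ric}|_H=0$ and $R|_H=0$ give $R(\nu,x,\nu,y)=0$.

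Thus $R=0$, and \emph{three mutually observing bodies are necessary and sufficient in vacuum}.

\subsection*{Readings without clock comparison}

The covariant readings $a_{ij}$ pair the world lines by their proper times. The numbers four and three remain exact if each body records only the ordinary three-accelerations of the others in its Fermi frame.

By eq.~(2.12) of \citet{CM}, such a reading is equivalent to (\ref{gen}) with three modifications. The event on world line $j$ is shifted along it until $\eta\perp u_i$. One uses $\dot\eta=u_j/g(u_i,u_j)-u_i$. Only vectors $z\perp u_j$ are admitted. There are again three numbers per ordered pair, so the lower bounds persist.

For a general spacetime, use (\ref{release}) with $f_0=e_0$ and $f_k=(e_0+ve_k)/\sqrt{1-v^2}$. In the basis $\hat e_0=e_0$, $\hat e_k=ve_k$, the metric is $\mathrm{diag}(1,-v^2,-v^2,-v^2)$. Evaluate the readings on the vectors $\hat e_k-\hat e_0\,g(\hat e_k,u_j)/g(\hat e_0,u_j)$. The matrix that maps the components of $R$ in this basis to the readings is then continuous at $v=0$. At that value no shift is needed, $g(u_i,u_j)=1$, and the readings are the $a_{ij}(\hat e_k)$. Together with $G_{ij}(u_j)=0$ they determine all $G_{ij}$. Appendix \ref{appmut} does not use the metric, so the matrix is injective at $v=0$, and hence for all sufficiently small $v>0$.

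In vacuum, use the common release event and choose all Lorentz factors $\Gamma=g(f_i,f_j)$ below $\sqrt2$. After the shift $\eta=\lambda\dot\eta$, and (\ref{gen}) becomes
\[
\lambda\Gamma^{-2}R(z,2f_j-\Gamma f_i,f_j,f_i).
\]
This covector annihilates $2f_j-\Gamma f_i$, which is not orthogonal to $f_j$. Its values for $z\perp f_j$ therefore determine it. The reverse reading involves the independent vector $2f_i-\Gamma f_j$ in the second slot. The two readings together yield (\ref{Gvac}), and the previous argument applies.

\section*{Summary}

A relativistic gradiometer based on the geodesic deviation equation requires exactly 7 test bodies in a general spacetime and 4 in vacuum, in place of 13 and 6. These are the four-dimensional values of (\ref{minimal}), which holds in every dimension $n\ge4$. If the bodies observe one another, the exact totals in four dimensions are 4 and 3.

All these minima refer to a single reading of each acceleration, at leading order in the separations. They do not constrain schemes that use time series or other observables.

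\appendix
\section{Explicit solutions}

\subsection{General spacetime}\label{appgen}

Write ${}^{(p)}\!A_a$ for the reading of body $p$ of (\ref{seven}) on $z=f_a$. The first five bodies give
\begin{align*}
F_{0101}&={}^{(1)}\!A_1,&F_{0102}&={}^{(1)}\!A_2,&F_{0103}&={}^{(1)}\!A_3,\\
F_{0202}&={}^{(2)}\!A_2,&F_{0203}&={}^{(2)}\!A_3,\\
F_{1013}&={}^{(3)}\!A_0,&F_{1213}&={}^{(3)}\!A_2,&F_{1313}&={}^{(3)}\!A_3,\\
F_{2023}&={}^{(4)}\!A_0,&F_{2123}&={}^{(4)}\!A_1,&F_{2323}&={}^{(4)}\!A_3,\\
F_{3030}&={}^{(5)}\!A_0,&F_{3130}&={}^{(5)}\!A_1,&F_{3230}&={}^{(5)}\!A_2.
\end{align*}
For the last two bodies, (\ref{jacobi}) reads
\begin{align*}
{}^{(6)}\!A_a&=F_{2a21}+F_{2a31}+F_{3a21}+F_{3a31},\\
{}^{(7)}\!A_a&=F_{0a01}+F_{0a21}+F_{2a01}+F_{2a21}.
\end{align*}
In succession we find
\begin{align*}
F_{1212}&={}^{(6)}\!A_1-2F_{1213}-F_{1313},&F_{3132}&={}^{(6)}\!A_2+F_{2123},\\
F_{1012}&=\tfrac12\big({}^{(7)}\!A_1-F_{0101}-F_{1212}\big),&F_{2021}&={}^{(7)}\!A_0+F_{0102}.
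\end{align*}
The two remaining equations are
\begin{align*}
F_{0312}-F_{0231}&={}^{(6)}\!A_0-F_{2021}-F_{3130}=:X,\\
F_{0123}-F_{0312}&={}^{(7)}\!A_3-F_{0103}-F_{2123}=:Y.
\end{align*}
The Bianchi identity $F_{0123}+F_{0231}+F_{0312}=0$ gives the last two of the twenty components:
\[
F_{0312}=\tfrac13(X-Y),\qquad F_{0123}=\tfrac13(X+2Y).
\]
The 21 measured numbers thus obey exactly one linear relation, ${}^{(1)}\!A_2={}^{(2)}\!A_1$. Omitting body 2 leaves 18 independent readings.

\subsection{Vacuum spacetime}\label{appvac}

Now ${}^{(p)}\!A_i$ is the reading of body $p$ of (\ref{four}) on $z=e_i$. Equation (\ref{EB}) and the trace condition give
\[
E_{1i}={}^{(1)}\!A_i,\qquad E_{2i}={}^{(2)}\!A_i,\qquad E_{33}=-E_{11}-E_{22},
\]
and then
\begin{align*}
vB_{13}&={}^{(3)}\!A_1-E_{12},\\
2vB_{23}&={}^{(3)}\!A_2-E_{22}+v^2E_{33},\\
vB_{12}&={}^{(4)}\!A_2-E_{23},\\
v(B_{33}-B_{22})&={}^{(3)}\!A_3-(1+v^2)E_{23},\\
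v(B_{11}-B_{33})&={}^{(4)}\!A_1-(1+v^2)E_{13}.
\end{align*}
Since $B$ is trace-free, this determines all ten components.

The unused reading is ${}^{(4)}\!A_3=E_{33}+2vB_{13}-v^2E_{11}$. It supplies $E_{33}$, and hence $E_{22}$, without body 2. If that body is omitted, only the parameter $E_{23}$ remains free, so the other three bodies give nine independent readings.

\subsection{Mutual compass}\label{appmut}

Let $j,k,l$ be distinct elements of $\{1,2,3\}$. Inserting (\ref{release}) into (\ref{G}) gives twelve components,
\[
F_{0a0k}=-\frac{G_{k0}(f_a)}{3\lambda_k},\qquad F_{kak0}=-\frac{G_{0k}(f_a)}{3\lambda_k}.
\]
For the other pairs,
\[
(x_k-x_j)\wedge(2f_j+f_k)=(\lambda_j+2\lambda_k)f_k\wedge f_j+(\lambda_j-\lambda_k)f_0\wedge(2f_j+f_k).
\]
Introduce the known quantities
\[
c_{jk}=\frac{\lambda_j-\lambda_k}{\lambda_j+2\lambda_k},\qquad
T_{jk,a}=c_{jk}F_{kak0}-\frac{G_{jk}(f_a)}{\lambda_j+2\lambda_k}.
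\]
Equation (\ref{G}) becomes $T_{jk,a}=F_{kakj}+2c_{jk}F_{0jka}$. Taking $a=j$ and $a=l$, we obtain
\begin{equation}
F_{kjkj}=T_{jk,j}-2c_{jk}F_{jkj0},\qquad F_{klkj}=T_{jk,l}-2c_{jk}F_{0jkl}.\label{spatial}
\end{equation}

It remains to find $\beta_1=F_{0123}$, $\beta_2=F_{0231}$ and $\beta_3=F_{0312}$. The component $F_{klkj}$ is symmetric in $j$ and $l$. For cyclic $(j,k,l)$, the second equation in (\ref{spatial}) therefore implies
\[
c_{jk}\beta_j+c_{lk}\beta_l=\tfrac12(T_{jk,l}-T_{lk,j})=:\rho_k.
\]
This system has determinant $\Delta=c_{12}c_{23}c_{31}+c_{21}c_{32}c_{13}$. Put
\begin{align*}
\Pi&=(\lambda_1-\lambda_2)(\lambda_2-\lambda_3)(\lambda_3-\lambda_1),\\
P&=(\lambda_1+2\lambda_2)(\lambda_2+2\lambda_3)(\lambda_3+2\lambda_1),\\
P'&=(\lambda_2+2\lambda_1)(\lambda_3+2\lambda_2)(\lambda_1+2\lambda_3).
\end{align*}
Expansion shows that $P'-P=-2\Pi$. Consequently
\[
\Delta=\frac{\Pi}{P}-\frac{\Pi}{P'}=-\frac{2\Pi^2}{PP'}\ne0,
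\qquad
\beta_1=\frac{-c_{23}c_{32}\rho_1+c_{31}c_{23}\rho_2+c_{21}c_{32}\rho_3}{\Delta}.
\]
Cyclic permutation gives $\beta_2$ and $\beta_3$, and (\ref{spatial}) completes the solution.

\section{Proof for arbitrary dimension}\label{appdim}

The proof is an induction on $n$. It adapts the differential Horace method of polynomial interpolation \citep{AH}, but uses none of the theorems of that subject. For related problems with a group symmetry, \citet{BC} obtain the expected count up to an additive error. Here the exact count is needed.

\subsection{Preliminaries}

All systems below are linear, with coefficients polynomial in parameters that range over a vector space. A lower bound on the rank at one parameter value therefore holds generically, and finitely many generic properties hold simultaneously. We may work over $\mathbb C$, since real configurations with timelike velocities are Zariski dense. All nondegenerate complex metrics are equivalent, so we may also choose the metric.

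We use the following elementary fact repeatedly.

\medskip
\noindent$(*)$ If no nonzero vector of a space $W$ is annihilated by all members of a polynomial family of linear functionals, then $s$ generic members have a common kernel of dimension $\max\{0,\dim W-s\}$ in $W$.
\medskip

\noindent Indeed, as long as the kernel is nonzero, some further member reduces it.

Put $\nu_n=d_n/(n-1)$. We must show that the tensors undetected by $N$ generic bodies form a space of dimension at most $\max\{0,d_n-(n-1)N\}$. The opposite inequality is automatic. It suffices to treat $N=\lfloor\nu_n\rfloor$ and $N=\lceil\nu_n\rceil$, since the other cases follow by removing or adding bodies. For $n=4$ both were settled in appendices \ref{appgen} and \ref{appvac}.

Let $n\ge5$ and $m=n-1$, and split the tangent space as $V=H\oplus\mathbb Ce$. To $R$ we associate
\[
S=R|_H,\qquad b(u)(z)=R(e,u,z,u),\qquad h(u,z)=R(e,u,e,z),\qquad u,z\in H.
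\]
Here $h$ is a symmetric form and $b:H\to H^*$ is a quadratic map with $b(u)(u)=0$. Such maps form a space of dimension $m(m^2-1)/3$.

Every plane in $V$ meets $H$ in at least a line. So $(S,b,h)$ determines all values $R(x,y,x,y)$, and hence $R$. The identity
\[
\frac{m^2(m^2-1)}{12}+\frac{m(m^2-1)}3+\frac{m(m+1)}2=\frac{n^2(n^2-1)}{12}
\]
then shows that every triple occurs. We extend $b$ and $h$ linearly to symmetric tensors $\gamma\in\mathrm{Sym}^2H$, with $b(u\otimes u)=b(u)$ and $h(u\otimes u)=h(u,u)$.

\subsection{Division of the bodies}

We divide the $N$ bodies into three groups, of sizes
\[
s=\lfloor\nu_m\rfloor,\qquad r=d_m-(m-1)s,\qquad q=N-s-r.
\]
Note that $0\le r\le n-3$. With $k=r+q-1$ we claim that
\begin{equation}
q\ge m,\qquad k+\kappa\le\lfloor n^2/4\rfloor\le m(m-1)/2.\label{ineq}
\end{equation}
The last inequality holds for all $n\ge5$. For the others we use
\[
\nu_n-\nu_m=\frac{n(3n-1)}{12}-\kappa\left(\frac12-\frac1{(n-1)(n-2)}\right).
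\]

First, $q>\nu_n-\nu_m-1-(n-3)$. The right-hand side is at least $n-2$ if $(3n-7)(n-6)\ge0$, which covers $n\ge6$. For $n=5$ we have $q\ge12-6-2=4$ in general and $q\ge8-3-1=4$ in vacuum.

Second, $k+\kappa<\nu_n-\nu_m+1+\kappa$. If $\kappa=0$, or if $\kappa=1$ and $n\ge10$, this is at most $n^2/4+3/4\le\lfloor n^2/4\rfloor+1$. In vacuum $d_4,\dots,d_9=10,35,84,168,300,495$. For $n=5,\dots,9$ these values give $k+1=N-s\le6,9,12,15,20$, while $\lfloor n^2/4\rfloor=6,9,12,16,20$. This proves (\ref{ineq}).

\subsection{An interpolation property}\label{appint}

\emph{For generic $u_1,\dots,u_k\in H$, the conditions $b(u_i)=0$ have rank $k(m-1)$. If $\kappa=1$, the condition $b(\gamma)=0$ with generic $\gamma$ raises the rank by $m$.}

The first assertion is related to the known fact that so few general points are cut out by quadrics, cf.\ \citet{CTV}. We prove both directly. Realize $H$ as the hyperplane $\sum x_i=\sum y_j$ in a space with coordinates $x_1,\dots,x_{\lfloor n/2\rfloor}$, $y_1,\dots,y_{\lceil n/2\rceil}$. It contains the $\lfloor n^2/4\rfloor$ points $p_{ij}$ at which $x_i=y_j=1$ and all other coordinates vanish. The $m-1$ maps
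\begin{equation}
x_i(y_j\,dx_{i'}-x_{i'}\,dy_j)\quad(i'\ne i),\qquad
y_j(x_i\,dy_{j'}-y_{j'}\,dx_i)\quad(j'\ne j)\label{maps}
\end{equation}
satisfy $b(u)(u)=0$ and vanish at all these points except $p_{ij}$. There they take the values $dx_{i'}$ and $dy_{j'}$, which form a basis of the annihilator of $p_{ij}$ in $H^*$. By (\ref{ineq}) we can choose the $u_i$ among the $p_{ij}$, and the first assertion follows.

If $\kappa=1$, we can leave $p_{11}$ unused. As $n\ge5$, we can form $b_0=y_2(y_3\,dy_1-y_1\,dy_3)$, which vanishes at every $p_{ij}$. Choose $w\in H$ with $y_2y_3\ne0$, so that $b_0(w)(p_{11})\ne0$. Set $\gamma=p_{11}\otimes p_{11}+\varepsilon\,w\otimes w$. The maps (\ref{maps}) belonging to $p_{11}$, together with $b_0/\varepsilon$, vanish at all $u_i$. Their values on $\gamma$ tend to a basis of $H^*$ as $\varepsilon\to0$. This proves the second assertion.

\subsection{Induction step}

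For a parameter $t\ne0$, choose the bodies as follows, each with its own $u$ and $\eta$:
\begin{itemize}
\item[(I)] $s$ bodies $(u;\eta)$ with $u,\eta\in H$;
\item[(II)] $r$ bodies $(u;\eta+te)$ with $u,\eta\in H$;
\item[(III)] $q$ bodies $(u;\eta)$ with $u,\eta\in V$.
\end{itemize}
In vacuum take the inverse metric $\gamma+t^2e\otimes e$, with nondegenerate $\gamma\in\mathrm{Sym}^2H$. Write the unknown curvature as the tensor $R_t$ belonging to the triple $(tS,b,h)$. After dividing out factors of $t$, the equations for an undetected tensor are
\[
\begin{array}{lll}
\text{(I)}&S(z,u,\eta,u)=0\quad(z\in H),&b(u)(\eta)=0,\\[2pt]
\text{(II)}&S(z,u,\eta,u)+b(u)(z)=0\quad(z\in H),&b(u)(\eta)+t\,h(u,u)=0,\\[2pt]
\text{(III)}&R_t(z,u,\eta,u)=0\quad(z\in V).&
\end{array}
\]
In vacuum we add the field equations
\[
\mathrm{Ric}_\gamma S+t\,h=0,\qquad b(\gamma)=0,\qquad h(\gamma)=0.
\]
The system is polynomial in $t$. It is therefore enough to bound the dimension of its solution space at $t=0$, for generic values of the other parameters.

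At $t=0$, putting $z=\eta$ in (II) gives $S(\eta,u,\eta,u)=0$. By the induction hypothesis, the first equations of (I), together with $\mathrm{Ric}_\gamma S=0$ in vacuum, confine $S$ to a space of dimension $r$. By $(*)$, the $r$ equations $S(\eta,u,\eta,u)=0$ then force $S=0$.

Let $W$ be the space of pairs $(b,h)$ that satisfy $b(u)=0$ for group (II), the equations of group (III), and in vacuum $b(\gamma)=0$ and $h(\gamma)=0$. To bound its dimension, specialize group (III) to $q-1$ bodies $(u;e)$ and one body $(e;\eta)$, with $u,\eta\in H$. The conditions then decouple.
\begin{itemize}
\item The map $b$ vanishes at $k$ points, and in vacuum on $\gamma$. By appendix \ref{appint}, these conditions have rank $k(m-1)+\kappa m$.
\item The form $h$ satisfies the $m$ conditions $h(\eta,\cdot)=0$, so it is a form on $H/\mathbb C\eta$. It also satisfies $h(u,u)=0$ at $q-1$ points, and in vacuum $h(\gamma)=0$. These further conditions are independent by $(*)$, because $q-1+\kappa\le m(m-1)/2$.
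\end{itemize}
The total rank is $r(m-1)+qm+\kappa(m+1)$. The pairs $(b,h)$ form a space of dimension $d_n-d_m+\kappa(m+1)$, so generically
\[
\dim W\le d_n-d_m-r(m-1)-qm.
\]

Generically $W$ also contains no nonzero element with $b=0$. To see this, specialize group (III) instead to bodies $(e;\eta)$ whose vectors $\eta$ span $H$, which is possible because $q\ge m$. Their equations $h(\eta,\cdot)=0$ force $h=0$.

We can therefore apply $(*)$ on $W$ to the $s$ remaining equations $b(u)(\eta)=0$ of group (I). Since $d_m=(m-1)s+r$, the solution space has dimension at most
\[
\max\{0,\ d_n-d_m-r(m-1)-qm-s\}=\max\{0,\ d_n-(n-1)N\}.
\]
This completes the induction.

\end{document}
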